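# A short proof of asymptotic normality for rank estimators of all-pass time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Davis and Breidt (2007) proved that minimizing Jaeckel's rank dispersion gives an asymptotically normal estimator of the parameters of an all-pass time series. We give a short, complete proof under slightly weaker assumptions. One deterministic inequality and one variance bound show that, near the true parameter, the dispersion has the same increments as a twice differentiable criterion, up to $o_P(1)$. Taylor's formula and convexity finish the proof. No uniform linearity theorem for rank statistics or weighted empirical processes is needed.

## 1. Introduction

### The theorem

Let $B$ be the backshift operator. Identify $\phi\in\mathbb R^p$ with the polynomial $\phi(\zeta)=1-\phi_1\zeta-\dots-\phi_p\zeta^p$. Suppose that $\phi_0(\zeta)\ne0$ for $|\zeta|\le1$. Let $r\in\{0,\dots,p\}$ be the degree of $\phi_0$, and put $\phi_{00}=1$. The causal all-pass series is the stationary solution of
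$$
\phi_0(B)X_t=-\phi_{0r}^{-1}B^r\phi_0(B^{-1})Z_t .
$$
Here the $Z_t$ are i.i.d. with mean $0$, variance $\sigma^2\in(0,\infty)$ and distribution function $F$.

We observe $X_1,\dots,X_n$ and put $N=n-p$. The residuals are defined by $e_t(\phi)=0$ for $t>N$ and the backward recursion
$$
\phi(B^{-1})e_t(\phi)=-\phi(B)X_{t+p},\qquad t=N,\dots,1 .
$$
Write $x_{(1)}\le\dots\le x_{(N)}$ for the ordered entries of $x\in\mathbb R^N$. Jaeckel's dispersion [14] with weight function $\lambda$ is
$$
\mathcal D(x)=\sum_{i=1}^N\lambda\Big(\frac{i}{N+1}\Big)x_{(i)},\qquad D(\phi)=\mathcal D(e(\phi)).
$$
We make three assumptions.

* **(H1)** $\lambda\in C^1[0,1]$ is nondecreasing, and $\lambda(1-s)=-\lambda(s)$.
* **(H2)** $F$ has a bounded continuous density $f$.
* **(H3)** $\sigma^2L>K$.

The constants here and in the theorem are
$$
J=E[\lambda(F(Z_0))^2],\qquad K=E[Z_0\lambda(F(Z_0))],\qquad L=E[f(Z_0)\lambda'(F(Z_0))].
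$$
They are the $\tilde J,\tilde K,\tilde L$ of [4]. Let $\Gamma_p$ be the $p\times p$ autocovariance matrix of the autoregression $\phi_0(B)^{-1}Z_t$.

**Theorem.** *Under (H1)–(H3) there are random vectors $\hat\phi_n$ that are local minimizers of $D$ with probability tending to one and satisfy*
$$
\sqrt n\,(\hat\phi_n-\phi_0)\xrightarrow{d}\mathcal N\Big(0,\ \frac{\sigma^2J-K^2}{2(\sigma^2L-K)^2}\,\sigma^2\Gamma_p^{-1}\Big).
$$

This contains Theorem 3.1 of Andrews, Davis and Breidt [4]. Their A1 and A4 imply (H1), because a uniformly continuous $\lambda'$ on $(0,1)$ extends continuously to $[0,1]$. Their A2 and A3 imply (H2), and their A5 is (H3). We do not need their further conditions that $F$ and $\lambda$ be strictly increasing, that $f$ be uniformly continuous, and that $\sup_s|s|f(s)<\infty$.

The "sequence of minimizers" in [4] is also local: it is obtained from convergence on $n^{-1/2}$-neighbourhoods of $\phi_0$. Section 5 shows that the statement for global minimizers is false under A1–A5.

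### Previous work

The only earlier proof I know is that of [4], together with the dissertation [5]. It proceeds as follows.

1. It linearizes the rank-weighted gradient uniformly in the local parameter (Lemma A.3). This uses estimates for residual ranks and a weighted empirical process, quoted from Lemmas 3 and 10 of [5].
2. It controls the rank-weighted Hessian uniformly (Lemma A.4).
3. It recovers $D$ from upper and lower sums along a partition of a segment (Lemma A.5).
4. It obtains tightness by a further argument, quoted from [5, pp. 84–86].

The difficulty is that the gradient of an all-pass residual depends on both past and future noise, and that $D$ need not be convex.

Later papers treat other models. Andrews [2, 3] studies similar estimators for ARMA and GARCH processes. Jurečková, Koul and Picek [16] treat regression with autoregressive errors, using an asymptotic linearity theorem for rank scores. Ding, Jiang, Li and Xue [10] treat multivariate i.i.d. regression under stability and curvature conditions on the estimated ranks.

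### What is new

The contribution is the proof. Put
$$
\rho(x)=\int_0^x\lambda(F(s))\,ds .
$$
We compare the *values* of $\mathcal D(x)$ and $\sum_t\rho(x_t)$ directly, and never estimate the rank of an individual residual. The error is controlled by an $L^2(\mathbb R)$ distance between unweighted empirical distribution functions (Lemma 1). A mean and variance calculation bounds that distance, and two-sided dependence causes it no extra work (Lemma 2). This replaces steps 1–3. Step 4 is unnecessary, because $D$ becomes convex near $\phi_0$ when a quadratic is added.

The ingredients have precedents. The correspondence between R-estimators and M-estimators with score $\lambda\circ F$ is due to Jurečková [15] in linear regression. Lemma 1 is a two-sample variant of the remainder bounds for differentials of L-statistics; see Boos [7] and Shao [18, §5.2]. Measuring dependence by resampling one innovation follows Wu [20]. Convexity is used in rank regression in [12, 14]. The gradient formula (5) below appears in [4] and goes back to [8]. The passage to local minimizers follows [9].

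### Standard tools

Besides the ergodic and Glivenko–Cantelli theorems, we use three general facts.

**Efron–Stein inequality** [11, 19]. Let $Y\in L^2$ be a function of independent variables $(z_k)_{k\in\mathbb Z}$. Let $Y^{(k)}$ be obtained by replacing $z_k$ with an independent copy $z_k^*$. Then
$$
\operatorname{Var}Y\le\sum_kE(Y-Y^{(k)})^2 .
$$
To see this, reveal the variables in the order $0,1,-1,2,\dots$. The increments of the Doob martingale of $Y$ are orthogonal, and the increment on revealing $z_k$ is a conditional expectation of $Y-Y^{(k)}$.

**Martingale central limit theorem** [6, 13]. If $(\eta_t)$ is a stationary, ergodic, square-integrable martingale difference sequence in $\mathbb R^p$, then $N^{-1/2}\sum_{t=1}^N\eta_t\xrightarrow{d}\mathcal N(0,E\eta_0\eta_0^\top)$.

**Convexity lemma** [1, 17]. Suppose random convex functions on an open convex subset of $\mathbb R^p$ converge in probability, at each point, to a finite nonrandom function. Then they converge in probability uniformly on compact subsets.

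### Normalization

Put $z_t=Z_{t+p-r}/\phi_{0r}$. The model becomes
$$
\phi_0(B)X_{t+p}=-\phi_0(B^{-1})z_t. \tag{1}
$$
Multiplying the noise by $c\ne0$ changes $(\sigma,J,K,L)$ to $(|c|\sigma,J,|c|K,L/|c|)$; for $c<0$ this uses the antisymmetry of $\lambda$. The assumptions and the limiting covariance are unchanged. So **from now on $F,f,\sigma,J,K,L,\Gamma_p$ refer to the noise $z_t$**.

We write $\varepsilon=N^{-1/2}$ and $z=(z_1,\dots,z_N)$. Sums over $t$ run from $1$ to $N$, and $\|\cdot\|_q$ is the $L^q$ norm for Lebesgue measure. The letter $C$ denotes constants that do not depend on $N$. Both $\rho'=\lambda\circ F$ and $\rho''=(\lambda'\circ F)f$ are bounded and continuous.

## 2. Removing the ranks

For $x\in\mathbb R^N$ put
$$
\hat F_x(s)=\frac1N\sum_t1\{x_t\le s\},\qquad R(x)=\mathcal D(x)-\sum_t\rho(x_t).
$$

**Lemma 1.** *For all $x,y\in\mathbb R^N$,*
$$
|R(x)-R(y)|\le\|\lambda'\|_\infty\,N\int_{\mathbb R}|\hat F_x-\hat F_y|\,\max\big(|\hat F_x-F|,\,|\hat F_y-F|\big)\,ds .
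$$

*Proof.* Sorting does not change $\sum_t\rho(x_t)$, so
$$
R(x)-R(y)=\sum_{i=1}^N\int_{y_{(i)}}^{x_{(i)}}\Big[\lambda\Big(\frac i{N+1}\Big)-\lambda(F(s))\Big]ds .
$$
Fix $s$ distinct from all entries of $x$ and $y$. Let $a\le b$ be the two numbers $\hat F_x(s)$ and $\hat F_y(s)$. Then $s$ lies between $x_{(i)}$ and $y_{(i)}$ exactly when $Na<i\le Nb$. There are $N(b-a)$ such indices, and each satisfies
$$
a\le\frac{i-1}N\le\frac i{N+1}\le b .
$$
For each of them the integrand is at most $\|\lambda'\|_\infty\max(|a-F(s)|,|b-F(s)|)$ in absolute value. Integrate over $s$. ∎

For the rest of this section, let
$$
v_t=\sum_{k\ne0}b_kz_{t-k},\qquad \sum_{k\ne0}|b_k|^{1/2}<\infty,\qquad y_t=z_t+\varepsilon v_t, \tag{2}
$$
with fixed real coefficients $b_k$. Note that $v_t$ is centred and independent of $z_t$.

**Lemma 2.** $N\,E\|\hat F_y-\hat F_z\|_2^2\to0$.

*Proof.* Let $\xi_t(s)=1\{y_t\le s\}-1\{z_t\le s\}$. By stationarity,
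$$
N\,E\|\hat F_y-\hat F_z\|_2^2=\|\varepsilon^{-1}E\xi_0\|_2^2+\frac1N\int\operatorname{Var}\Big(\sum_t\xi_t(s)\Big)ds .
$$

*The mean.* By independence, $E\xi_0(s)=E[F(s-\varepsilon v_0)-F(s)]$. Since $Ev_0=0$,
$$
\varepsilon^{-1}E\xi_0(s)=-\int_0^1E\big[v_0\{f(s-a\varepsilon v_0)-f(s)\}\big]\,da .
$$
Minkowski's inequality gives
$$
\|\varepsilon^{-1}E\xi_0\|_2\le\int_0^1E\big[|v_0|\,\|f(\cdot-a\varepsilon v_0)-f\|_2\big]\,da .
$$
This tends to $0$ by dominated convergence, because $f\in L^2$ and translation is continuous in $L^2$.

*The variance.* For a random function $h$, put $\|h\|_*=(E\|h\|_2^2)^{1/2}$. We use the identity
$$
\int\big(1\{a\le s\}-1\{b\le s\}\big)^2ds=|a-b| .
$$
For $k\ne t$, resampling $z_k$ leaves $z_t$ unchanged and moves $y_t$ by $\varepsilon b_{t-k}(z_k^*-z_k)$. Hence
$$
\|\xi_t-\xi_t^{(k)}\|_*^2=\varepsilon\,|b_{t-k}|\,E|z_0-z_0^*| .
$$
For $k=t$,
$$
\|\xi_t-\xi_t^{(t)}\|_*^2\le4\|\xi_t\|_*^2=4\varepsilon E|v_0| .
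$$
Thus $\|\xi_t-\xi_t^{(k)}\|_*\le\sqrt\varepsilon\,\beta_{t-k}$ for all $t$ and $k$, where the $\beta_j$ do not depend on $N$ and $\beta=\sum_j\beta_j<\infty$ by (2). Apply Efron–Stein for each $s$, integrate, and use the triangle inequality for $\|\cdot\|_*$:
$$
\frac1N\int\operatorname{Var}\Big(\sum_t\xi_t(s)\Big)ds
\le\frac\varepsilon N\sum_{k\in\mathbb Z}\Big(\sum_t\beta_{t-k}\Big)^2
\le\frac{\varepsilon\beta}N\sum_t\sum_{k\in\mathbb Z}\beta_{t-k}
=\varepsilon\beta^2\to0 .\qquad∎
$$

**Proposition 3.** *Let $x=x^{(N)}$ be any random vectors with $\sum_t|x_t-y_t|=O_P(1)$. Then $R(x)-R(z)=o_P(1)$.*

*Proof.* Since the $z_t$ are i.i.d.,
$$
N\,E\|\hat F_z-F\|_2^2=\int F(1-F)\,ds\le E|z_0| .
$$
So Lemma 1, the Cauchy–Schwarz inequality and Lemma 2 give
$$
|R(y)-R(z)|\le CN\|\hat F_y-\hat F_z\|_2\big(\|\hat F_y-\hat F_z\|_2+\|\hat F_z-F\|_2\big)=o_P(1).
$$
Next, $N\|\hat F_x-\hat F_y\|_1\le\sum_t|x_t-y_t|=O_P(1)$. So Lemma 1 also gives
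$$
|R(x)-R(y)|\le O_P(1)\,\max\big(\|\hat F_x-F\|_\infty,\ \|\hat F_y-F\|_\infty\big).
$$
It remains to show that these two norms are $o_P(1)$. For $\delta>0$, at most $\delta^{-1}\sum_t|x_t-z_t|$ indices satisfy $|x_t-z_t|>\delta$. Therefore
$$
\|\hat F_x-F\|_\infty\le\|\hat F_z-F\|_\infty+\delta\|f\|_\infty+\frac1{N\delta}\sum_t|x_t-z_t| .
$$
The sum is $O_P(\sqrt N)$. Take $\delta=N^{-1/4}$ and apply Glivenko–Cantelli to $\hat F_z$. The same argument applies to $y$. ∎

## 3. The smooth criterion

### The residuals

Write $1/\phi(\zeta)=\sum_{l\ge0}\psi_l(\phi)\zeta^l$. The residuals and their stationary versions are
$$
e_t(\phi)=-\sum_{l=0}^{N-t}\psi_l(\phi)\,\phi(B)X_{t+p+l},\qquad
z_t(\phi):=-\sum_{l=0}^{\infty}\psi_l(\phi)\,\phi(B)X_{t+p+l}.
$$
Choose a closed ball $U$ centred at $\phi_0$ and $\theta\in(0,1)$ such that no $\phi\in U$ has a zero in $|\zeta|\le1/\theta$. By Cauchy's estimates, $\psi_l(\phi)$ and its first two derivatives in $\phi$ are $O(\theta^l)$, uniformly on $U$. Put
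$$
W_t=C\sum_{l\ge0}\theta^l\big(|X_{t+l}|+\dots+|X_{t+l+p}|\big)
$$
with $C$ large enough. This process is stationary, ergodic and square integrable. Termwise estimation shows that $z_t(\cdot)$ is twice continuously differentiable, and that for $\phi\in U$, $1\le t\le N$ and $j=0,1,2$,
$$
|\nabla^je_t(\phi)|,\ |\nabla^jz_t(\phi)|\le W_t,\qquad
|\nabla^je_t(\phi)-\nabla^jz_t(\phi)|\le\theta^{N+1-t}W_{N+1}. \tag{3}
$$

By (1),
$$
z_t(\phi)=A_\phi(B)z_t,\qquad A_\phi(\zeta)=\frac{\phi(\zeta)\,\phi_0(1/\zeta)}{\phi(1/\zeta)\,\phi_0(\zeta)}. \tag{4}
$$
In particular, $z_t(\phi_0)=z_t$. At $\phi=\phi_0$,
$$
\frac{\partial A_\phi}{\partial\phi_j}=\frac{\zeta^{-j}}{\phi_0(1/\zeta)}-\frac{\zeta^j}{\phi_0(\zeta)} .
$$
Let $\psi_l=\psi_l(\phi_0)$, with $\psi_l=0$ for $l<0$, and put $c_k=(\psi_{k-1},\dots,\psi_{k-p})^\top$. Then
$$
V_t:=\nabla z_t(\phi_0)=\sum_{k\ge1}c_k\,(z_{t+k}-z_{t-k}). \tag{5}
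$$
The $c_k$ decay geometrically, and $V_t$ is independent of $z_t$. Moreover,
$$
Q:=\sum_{k\ge1}c_kc_k^\top=\sigma^{-2}\Gamma_p,\qquad EV_0V_0^\top=2\sigma^2Q .
$$
The matrix $Q$ is positive definite, since $(c_1,\dots,c_p)$ is triangular with unit diagonal.

We need only one fact about the second derivative. Since $|A_\phi|=1$ on the unit circle, $Ez_0(\phi)^2=\sigma^2$ for every $\phi\in U$. Differentiating twice under the expectation, as the square-integrable envelope permits, gives
$$
E[z_0\nabla^2z_0(\phi_0)]=-EV_0V_0^\top=-2\sigma^2Q .
$$
Now $\nabla^2z_0(\phi_0)$ is a linear combination of the $z_k$ with summable matrix coefficients. So the coefficient of $z_0$ is $-2Q$, and hence
$$
E[\rho'(z_0)\nabla^2z_0(\phi_0)]=-2KQ. \tag{6}
$$

### Taylor expansion

Put
$$
M(\phi)=\sum_t\rho(e_t(\phi)),\qquad w_t=\rho'(z_t),\qquad \Delta_N=\varepsilon\sum_tw_tV_t,\qquad H=2(\sigma^2L-K)Q .
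$$

**Lemma 4.** *For each fixed $u\in\mathbb R^p$,*
$$
M(\phi_0+\varepsilon u)-M(\phi_0)=u^\top\Delta_N+\tfrac12u^\top Hu+o_P(1).
$$
*Moreover, $\Delta_N\xrightarrow{d}\mathcal N\big(0,\,2(\sigma^2J-K^2)Q\big)$.*

*Proof.* Let $m_t(\phi)=\rho(z_t(\phi))$. By (3), the gradient of $M-\sum_tm_t$ is bounded on $U$ by
$$
C\sum_t\theta^{N+1-t}W_{N+1}(1+W_t),
$$
which has bounded expectation. So replacing $M$ by $\sum_tm_t$ changes the increment by $O_P(\varepsilon)$.

We have $\nabla m_t(\phi_0)=w_tV_t$ and
$$
\nabla^2m_t(\phi)=\rho''(z_t(\phi))\,\nabla z_t(\phi)\nabla z_t(\phi)^\top+\rho'(z_t(\phi))\,\nabla^2z_t(\phi).
$$
This Hessian is continuous in $\phi$ and bounded on $U$ by the integrable variable $C(W_t^2+W_t)$. By Taylor's formula, the increment of $\sum_tm_t$ equals
$$
u^\top\Delta_N+\tfrac12u^\top\Big(\frac1N\sum_t\nabla^2m_t(\phi_0)\Big)u
$$
plus a remainder whose expected absolute value is at most
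$$
\tfrac12|u|^2\,E\sup_{|\phi-\phi_0|\le\varepsilon|u|}\big|\nabla^2m_0(\phi)-\nabla^2m_0(\phi_0)\big| .
$$
This bound tends to $0$ by dominated convergence. By the ergodic theorem, the independence of $V_0$ and $z_0$, and (6), the averaged Hessian converges to
$$
E\nabla^2m_0(\phi_0)=2\sigma^2LQ-2KQ=H .
$$
This proves the expansion.

For the limit law, note that $Ew_t=\int_0^1\lambda=0$, $Ew_t^2=J$ and $Ew_tz_t=K$. Insert (5) into $\Delta_N$ and replace each $\sum_tw_tz_{t+k}$ by $\sum_tw_{t-k}z_t$. These two sums differ in at most $2k$ terms. Since $\sum_kk|c_k|<\infty$,
$$
\Delta_N=\varepsilon\sum_t\eta_t+O_P(\varepsilon),\qquad
\eta_t=\sum_{k\ge1}c_k\,(w_{t-k}z_t-w_tz_{t-k}).
$$
The $\eta_t$ are stationary, ergodic, square-integrable martingale differences for the natural filtration of $(z_t)$. Given $z_t$, the terms $w_{t-k}z_t-w_tz_{t-k}$, $k\ge1$, are independent and centred. So they are uncorrelated, and each has variance $2(\sigma^2J-K^2)$. Thus $E\eta_0\eta_0^\top=2(\sigma^2J-K^2)Q$, and the martingale central limit theorem applies. ∎

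## 4. Proof of the theorem

Put
$$
S_N(u)=D(\phi_0+\varepsilon u)-D(\phi_0),\qquad q_N(u)=u^\top\Delta_N+\tfrac12u^\top Hu .
$$

**Pointwise expansion.** Fix $u$. By (5), $v_t=u^\top V_t$ has the form (2). By (3) and Taylor's formula, for large $N$,
$$
\sum_t\big|e_t(\phi_0+\varepsilon u)-z_t-\varepsilon v_t\big|
\le\frac{W_{N+1}}{1-\theta}+\frac{|u|^2}{2N}\sum_tW_t=O_P(1).
$$
Proposition 3 gives $R(e(\phi_0+\varepsilon u))=R(z)+o_P(1)$, and this includes the case $u=0$. Since $D(\phi)=M(\phi)+R(e(\phi))$, Lemma 4 yields
$$
S_N(u)=q_N(u)+o_P(1). \tag{7}
$$

**Uniformity.** Since $\lambda$ is nondecreasing, the rearrangement inequality gives
$$
D(\phi_0+\varepsilon u)=\max_\pi\sum_t\lambda\Big(\frac{\pi(t)}{N+1}\Big)e_t(\phi_0+\varepsilon u), \tag{8}
$$
where $\pi$ ranges over the permutations of $\{1,\dots,N\}$. By (3), on the set where $\phi_0+\varepsilon u\in U$, each sum in (8) has a Hessian in $u$ of operator norm at most
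$$
\kappa_N=\|\lambda\|_\infty\,\frac1N\sum_tW_t .
$$
By the ergodic theorem, $\kappa_N$ converges almost surely to a finite constant $\kappa$.

A maximum of convex functions is convex. So on any fixed open ball, for large $N$, the function
$$
S_N(u)-u^\top\Delta_N+\tfrac12\kappa_N|u|^2
$$
is convex. By (7) it converges in probability, at each point, to $\frac12u^\top Hu+\frac12\kappa|u|^2$. The convexity lemma now gives
$$
\sup_{|u|\le T}|S_N(u)-q_N(u)|\xrightarrow{P}0\qquad\text{for every }T<\infty. \tag{9}
$$

**The minimizers.** By (9), we can choose constants $T_N\to\infty$ so slowly that $\varepsilon T_N\to0$ and
$$
\omega_N:=\sup_{|u|\le T_N}|S_N(u)-q_N(u)|\xrightarrow{P}0 .
$$
Let $\hat u_N$ minimize the continuous function $S_N$ on $\{|u|\le T_N\}$. Taking the lexicographically smallest minimizer makes $\hat u_N$ measurable.

By (H3), $H$ is positive definite. So $q_N$ is minimized at $u_N^*=-H^{-1}\Delta_N$, which is $O_P(1)$. With probability tending to one we have $|u_N^*|\le T_N$, and then
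$$
\tfrac12(\hat u_N-u_N^*)^\top H(\hat u_N-u_N^*)=q_N(\hat u_N)-q_N(u_N^*)\le2\omega_N .
$$
Hence $\hat u_N=-H^{-1}\Delta_N+o_P(1)$. In particular, $|\hat u_N|<T_N$ with probability tending to one. On that event, $\hat\phi_n=\phi_0+\varepsilon\hat u_N$ is a local minimizer of $D$.

Finally, $n/N\to1$. By Lemma 4, $\sqrt n(\hat\phi_n-\phi_0)$ is asymptotically centred normal with covariance
$$
2(\sigma^2J-K^2)\,H^{-1}QH^{-1}=\frac{\sigma^2J-K^2}{2(\sigma^2L-K)^2}\,\sigma^2\Gamma_p^{-1}.\qquad∎
$$

Together with Lemma 4, (9) also recovers the functional limit theorem for $S_N$ in [4, Lemma A.5].

## 5. Why the minimizers must be local

This section is not part of the proof. It shows that "local" cannot be replaced by "global", even under the assumptions of [4].

Take $p=r=1$, $\phi_0=1/2$ and $\lambda(s)=s-1/2$. For an integrable variable $Y$ with quantile function $F_Y^{-1}$, put
$$
d(Y)=\int_0^1(s-\tfrac12)F_Y^{-1}(s)\,ds .
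$$
Then $|d(Y)-d(Y')|\le\frac12E|Y-Y'|$.

For an integrable stationary ergodic sequence, the empirical distributions converge weakly together with their first absolute moments. Their quantile functions therefore converge in $L^1(0,1)$. Using (3) at $\phi_0$, and the identity $e_t(0)=-X_{t+1}$, we obtain
$$
N^{-1}D(\phi_0)\xrightarrow{P}d(z_0),\qquad N^{-1}D(0)\xrightarrow{P}d(-X_1).
$$
By (3) and (8), $|D(\phi)-D(\phi_0)|\le N\kappa_N|\phi-\phi_0|$ on $U$. So $N^{-1}D(\hat\phi_n)\to d(z_0)$ in probability for every consistent sequence $\hat\phi_n$. It therefore suffices to find admissible noise with $d(-X_1)<d(z_0)$.

First let $z_0$ be uniform on $[-1,1]$. By Cauchy–Schwarz, the uniform law uniquely maximizes $d$ among centred laws of a given variance. By (4) with $\phi=0$, we have $-X_1=\sum_ka_kz_{-k}$, where $\sum_ka_k^2=1$ and at least two $a_k$ are nonzero. So $-X_1$ has the variance of $z_0$, but its fourth cumulant is $\sum_ka_k^4<1$ times the nonzero fourth cumulant of $z_0$. Hence it is not uniform, and $d(-X_1)<d(z_0)$.

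Since $\sum_k|a_k|<\infty$, this strict inequality survives small $L^1$ perturbations of the noise. Divide $[-1,1]$ into a large fixed number of equal cells. Round each $z_t$ to the midpoint of its cell and add an independent $\mathcal N(0,\delta^2)$ variable. The inequality persists for all small $\delta$.

The new noise is a centred finite Gaussian mixture, so A1–A4 of [4] hold. As $\delta\to0$, we have $L=\int f^2\to\infty$, while $K$ stays bounded and $\sigma^2$ stays away from zero. So A5 also holds for small $\delta$. For this noise, every consistent sequence satisfies $D(0)<D(\hat\phi_n)$ with probability tending to one.
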